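# A short proof of norm inflation for the viscous nonlinear wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the three ill-posedness results of de Roubin and Okamoto for $\partial_t^2u-\Delta u+\sqrt{-\Delta}\,\partial_tu=-u^k$. All three follow from one contraction estimate and one positivity estimate, applied to a single family of damped travelling waves. The proof uses no power series, and it removes the restriction $k\le5$ from two of the results. A brief complement shows that the same two estimates give norm inflation up to the sharp threshold $\frac12-\frac2k$ in one dimension.

## 1. Introduction

Let $d\ge1$ and $k\ge2$ be integers. On $\mathbb R^d$ or $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, consider

$$
\partial_t^2u-\Delta u+\sqrt{-\Delta}\,\partial_tu=-u^k. \tag{1}
$$

Write $\vec u=(u,\partial_tu)$ and $\mathcal H^s=H^s\times H^{s-1}$, and put

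$$
\alpha=\frac2{k-1},\qquad s_{\rm scal}=\frac d2-\alpha,\qquad s_{\rm vis}=d\Big(\frac12-\frac1k\Big)-\frac1k .
$$

**Theorem A.** *Let $d\ge1$ and $k\ge2$.*

**(a)** *Let $s<\min(s_{\rm scal},0)$ and $\sigma=s$. For every $(u_0,u_1)\in\mathcal H^s$ and $\varepsilon>0$, there are $T\in(0,\varepsilon)$ and a smooth solution $u$ of (1) on $[0,T]$ such that*

$$
\|\vec u(0)-(u_0,u_1)\|_{\mathcal H^s}<\varepsilon,\qquad \|u(T)\|_{H^\sigma}>\varepsilon^{-1}.
$$

**(b)** *If $s<-1/k$, the same conclusion holds for every $\sigma\in\mathbb R$.*

**(c)** *Let $s<s_{\rm vis}$, $\sigma\in\mathbb R$ and $T>0$. No $C^k$ map from a neighbourhood of $0$ in $\mathcal H^s$ to $H^\sigma$ agrees with $\vec u(0)\mapsto u(T)$ on smooth solutions. In particular, the solution map from $\mathcal H^s$ to $C([0,T];H^s)$ is not $C^k$.*

### Previous results

Kuan and Čanić [10] introduced (1) and proved norm inflation on $\mathbb R^d$ for odd $k$ and $0<s<s_{\rm scal}$. Theorem A is the main theorem of de Roubin and Okamoto [6, Theorem 1.1], where (b) and (c) assume $k\le5$. They observe that their lower bound extends to even $k$, and leave odd $k\ge7$ open [6, Remark 4.5]. I know of no other proof of their theorem.

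For $d=1$, they also prove well-posedness when $s>\frac12-\frac2k$ [6, Remark 5.2]. They leave open whether (1) is well-posed for $\max(s_{\rm scal},-\frac1k)\le s\le\frac12-\frac2k$.

### What is new

The main contribution is the proof of Theorem A in Sections 2–4. It rests on three simplifications.

1. **One contraction replaces the power series.** The proof in [6] expands the solution over trees and estimates every term, separately in two time regimes [6, Lemmas 3.2, 4.6, 4.7]. We measure the free wave in $L^k$ in time, so that Hölder's inequality captures the damping. One Lipschitz bound then gives both existence and the error estimate.

2. **Travelling waves replace the sign analysis.** The perturbations in [6] have zero initial velocity. This produces $2^k$ oscillatory terms, whose signs are compared by hand for $k\le5$ [6, Lemma 4.4]. We choose the velocity so that the wave travels in one direction. Every interaction with low-frequency output then has the same sign, for every $k$.

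3. **One norm measures the output.** We bound $\int|\hat u(T,\xi)|\,d\xi$ over low frequencies from below, and pass to $H^\sigma$ only at the end. This removes the negative Sobolev estimates of the error and the case distinctions on $s$.

The same lemmas settle the open one-dimensional range, apart from its upper endpoint.

**Theorem B.** *For all $d\ge1$ and $k\ge2$, the conclusion of Theorem A(b) holds whenever $s<\frac12-\frac2k$.*

Theorem B is proved in Section 5, which is not needed for Theorem A.

### Ideas taken from earlier work

Ill-posedness through high-to-low frequency transfer in the first nonlinear iterate was developed by Bejenaru–Tao [1], Bourgain–Pavlović [4], Iwabuchi–Ogawa [8] and Kishimoto [9]. The use of the Wiener algebra follows Oh [11]. The four frequency cubes are those of Forlano–Okamoto [7] and of [6]. Matching the phases of interacting waves is a standard idea of geometric optics; see, for example, Bhimani–Carles [2].

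Chevyrev, Oh and Wang [5] point out that a contraction in $L^3_tL^\infty_x$ gives well-posedness for the cubic heat equation. Our norm $X$ is its analogue. Disproving smoothness by differentiating the solution map at zero is due to Bourgain [3]. No result from these papers is used in the proofs below.

### Notation

The frequency space $G$ is $\mathbb R^d$ with Lebesgue measure, or $(2\pi\mathbb Z)^d$ with counting measure. We write $f(x)=\int_G\hat f(\xi)e^{ix\cdot\xi}d\xi$, so that $\widehat{fg}=\hat f*\hat g$, and we set

$$
\|f\|_{H^s}=\|\langle\xi\rangle^s\hat f\|_{L^2(G)},\qquad \|f\|_{\mathcal A}=\|\hat f\|_{L^1(G)}.
$$

Then $\|fg\|_{\mathcal A}\le\|f\|_{\mathcal A}\|g\|_{\mathcal A}$, and $H^m\subset\mathcal A$ for $m>d/2$.

*Smooth* data belong to every $H^m$, and smooth solutions are smooth in time with values in every $H^m$. A *free wave* is a smooth solution, for $t\ge0$, of (1) with right-hand side zero. Implicit constants depend only on $d,k,s,\sigma$. All our perturbations are real, so real data lead to real solutions.

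## 2. The contraction estimate

The Duhamel operator of (1) is given by

$$
\widehat{IF}(t,\xi)=\int_0^tw(t-\tau,\xi)\hat F(\tau,\xi)\,d\tau,\qquad
w(t,\xi)=e^{-t|\xi|/2}\,\frac{\sin(\frac{\sqrt3}2t|\xi|)}{\frac{\sqrt3}2|\xi|},
$$

with $w(t,0)=t$. Using $|\sin x|\le|x|$, $\frac{\sin x}x\ge1-\frac{x^2}6$ and $\frac78e^{-1/2}>\frac12$, we obtain

$$
|w(t,\xi)|\le te^{-t|\xi|/2}\le t,\qquad\quad w(t,\xi)\ge t/2\quad\text{if }t|\xi|\le1. \tag{2}
$$

For $f\in C([0,T];\mathcal A)$, define

$$
\|f\|_Z=\sup_{0\le t\le T}\|f(t)\|_{\mathcal A},\qquad
\|f\|_X=\Big(\int_0^T\|f(t)\|_{\mathcal A}^k\,dt\Big)^{1/k}.
$$

By (2) and Hölder's inequality,

$$
\|I(f_1\cdots f_k)\|_Z\le T\prod_{j=1}^k\|f_j\|_X,\qquad \|f\|_X\le T^{1/k}\|f\|_Z. \tag{3}
$$

**Lemma 1.** *There is $K=K(k)\ge1$ with the following property. Let $T,B>0$ satisfy $\eta:=(T^2B^{k-1})^{1/k}\le1/K$. Let $y,z$ be free waves with*

$$
\|y\|_Z\le B,\qquad T\|z\|_X^k\le B.
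$$

*Then (1) has a smooth solution $u$ on $[0,T]$ with data $\vec y(0)+\vec z(0)$, and*

$$
\big\|u-\big(y+z-I(z^k)\big)\big\|_Z\le K\eta B.
$$

*Proof.* We seek $u=z+v$, where $v$ is a fixed point of

$$
\Gamma v=y-I\big((z+v)^k\big)
$$

in the ball $\|v\|_Z\le3B$. Put $r=(B/T)^{1/k}$. On this ball,

$$
\|z+v\|_X\le r+3T^{1/k}B=(1+3\eta)r\le4r.
$$

Factor the difference of two $k$-th powers and use (3). With $K=3k4^{k-1}$, this gives

$$
\|\Gamma v-\Gamma v'\|_Z\le kT(4r)^{k-1}T^{1/k}\|v-v'\|_Z=\tfrac13K\eta\,\|v-v'\|_Z .
$$

In particular, $\|\Gamma v-\Gamma0\|_Z\le K\eta B\le B$. Since $\Gamma0=y-I(z^k)$ has norm at most $2B$, the map $\Gamma$ is a contraction of the ball. Its fixed point satisfies the stated estimate.

Smoothness is the usual persistence of regularity. The iterates $u^{(n)}=z+\Gamma^n0$ are bounded in $Z$, and Young's inequality gives $\|f^k\|_{H^m}\le C_m\|f\|_{\mathcal A}^{k-1}\|f\|_{H^m}$ for $m\ge0$. Hence

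$$
\|u^{(n+1)}(t)\|_{H^m}\le C+C\int_0^t\|u^{(n)}(\tau)\|_{H^m}\,d\tau,
$$

with a large $C$ independent of $n$. By induction, $\|u^{(n)}(t)\|_{H^m}\le Ce^{Ct}$. Fatou's lemma gives the same bound for $u$, and the equation then gives smoothness in time. ∎

## 3. Damped travelling waves

The model is the damped plane wave $e^{-Nt/2}\cos\big(N(x_1-\frac{\sqrt3}2t)\big)$. Its speed does not depend on $N$. So when spatial oscillations cancel in a product of such waves, the time oscillations cancel as well.

Write $\xi=(\xi_1,\xi')$, with $\xi'=0$ if $d=1$, and fix $\kappa=\dfrac{e^{-3k/2}}{16(k+1)}$. Let $\mu\ge0$ be a bounded even function on $G$ with

$$
\operatorname{supp}\mu\subset\{N\le|\xi|\le5N,\ |\xi'|\le\kappa N\}. \tag{4}
$$

Define

$$
\hat z(t,\xi)=e^{-t\lambda(\xi)}\mu(\xi),\qquad
\lambda(\xi)=\Big(\frac12+i\frac{\sqrt3}2\operatorname{sgn}\xi_1\Big)|\xi|. \tag{5}
$$

On the support of $\mu$ we have $\lambda^2-|\xi|\lambda+|\xi|^2=0$ and $\lambda(-\xi)=\overline{\lambda(\xi)}$. Thus $z$ is a real free wave. Since $|\lambda|=|\xi|\sim N$ there, for $N\ge1$ we have

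$$
\|\vec z(0)\|_{\mathcal H^s}\lesssim N^s\|\mu\|_{L^2}. \tag{6}
$$

**Lemma 2.** *If $T\ge1/N$ and $|\xi|\le\min(\kappa N,1/T)$, then*

$$
\operatorname{Re}\widehat{I(z^k)}(T,\xi)\ge\kappa\,\frac TN\,\mu^{*k}(\xi),
$$

*where $\mu^{*k}$ is the $k$-fold convolution of $\mu$.*

*Proof.* We have

$$
\operatorname{Re}\widehat{I(z^k)}(T,\xi)
=\int_{\zeta^1+\dots+\zeta^k=\xi}\bigg[\int_0^Tw(T-t,\xi)\,e^{-at}\cos(bt)\,dt\bigg]\prod_{j=1}^k\mu(\zeta^j)\,d\zeta^1\cdots d\zeta^{k-1},
$$

where $a+ib=\sum_j\lambda(\zeta^j)$. By (4), $N\le a\le3kN$. Also, $\operatorname{sgn}(\zeta_1)|\zeta|$ differs from $\zeta_1$ by at most $|\zeta'|$. Therefore

$$
|b|\le|\xi_1|+k\kappa N\le(k+1)\kappa N.
$$

By (2), $0\le w(T-t,\xi)\le T$ on $[0,T]$, and $w(T-t,\xi)\ge T/4$ for $t\le\frac1{2N}$. Since $\cos(bt)\ge1-|b|t$, the bracket is at least

$$
\int_0^{1/(2N)}\frac T4e^{-3k/2}\,dt-T|b|\int_0^\infty te^{-Nt}\,dt
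\ \ge\ \Big(\frac{e^{-3k/2}}8-(k+1)\kappa\Big)\frac TN\ \ge\ \kappa\frac TN .\qquad∎
$$

**The wave used for Theorem A.** For $N\in2\pi\mathbb N$ and $1\le A\le\kappa N$, put

$$
Q=G\cap\Big[-\frac Ad,\frac Ad\Big]^d,\qquad \chi=\frac{\mathbf 1_Q}{|Q|},\qquad
\mu=\frac14\sum_{j\in\{\pm2,\pm4\}}\chi(\,\cdot-jNe_1). \tag{7}
$$

For both choices of $G$, we have $|Q|\sim A^d$ and $|\xi|\le A$ on $Q$. So (4) holds, and the wave (5) satisfies $\hat z=0$ on $Q$. The bound $\|z(t)\|_{\mathcal A}\le e^{-Nt/2}$ and (6) give

$$
\|z\|_X^k\le\frac1N,\qquad \|\vec z(0)\|_{\mathcal H^s}\lesssim N^sA^{-d/2}. \tag{8}
$$

If $\xi,\zeta\in Q$ lie in the same closed orthant, then $\xi-\zeta\in Q$. Hence $\chi*\chi\ge2^{-d}\chi$. Moreover, $0$ is a sum of $k$ elements of $\{\pm2,\pm4\}$: use pairs $2-2$ and, if $k$ is odd, one triple $2+2-4$. It follows that $\mu^{*k}\ge4^{-k}\chi^{*k}\gtrsim\chi$.

By Lemma 2, there is therefore $c=c(d,k)\in(0,1)$ such that

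$$
\operatorname{Re}\widehat{I(z^k)}(T,\xi)\ge\frac{3c\,T}{N|Q|}\qquad\text{if }T\ge\frac1N,\quad \xi\in Q,\quad |\xi|\le\frac1T. \tag{9}
$$

## 4. Proof of Theorem A

### The estimate common to (a) and (b)

By density, we may assume that $(u_0,u_1)$ is smooth. Let $y$ be the free wave with these data, and let $z$ be as above.

Suppose that $1/N\le T\le1/A$. With $\beta=T/N$, estimates (8) and (9) give

$$
T\|z\|_X^k\le\beta,\qquad \int_Q\big|\widehat{I(z^k)}(T,\xi)\big|\,d\xi\ge3c\beta. \tag{10}
$$

Choose $B$ so that $K\eta=c$ in Lemma 1, and choose the amplitude $R$ to match:

$$
B=(c/K)^{k/(k-1)}\,T^{-\alpha},\qquad R=(B/\beta)^{1/k}.
$$

If $T$ is small enough, depending only on $y$, then $\|y\|_Z\le cB$. Lemma 1, applied to $y$ and $Rz$, gives a smooth solution $u$ on $[0,T]$. Since $\hat z=0$ on $Q$,

$$
\int_Q|\hat u(T,\xi)|\,d\xi\ \ge\ 3c\beta R^k-\|y\|_Z-K\eta B\ \ge\ cB. \tag{11}
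$$

By Cauchy–Schwarz, the left side is $\lesssim A^{|\sigma|+d/2}\|u(T)\|_{H^\sigma}$. Together with (8), this yields

$$
\|\vec u(0)-(u_0,u_1)\|_{\mathcal H^s}\lesssim\big(NT^{-1-\alpha}\big)^{1/k}N^sA^{-d/2},
\qquad
\|u(T)\|_{H^\sigma}\gtrsim T^{-\alpha}A^{-|\sigma|-d/2}. \tag{12}
$$

### Part (a)

Take $T=1/N$ and $A=N^\theta$ with $0<\theta<1$. These choices are admissible for large $N$. Since $2+\alpha=k\alpha$ and $\sigma=s<0$, the right sides in (12) are

$$
N^{\alpha+s-\theta d/2}\qquad\text{and}\qquad N^{\alpha+\theta s-\theta d/2}.
$$

The number $\theta_*=\alpha/(\frac d2-s)$ lies in $(0,1)$ because $s<s_{\rm scal}$. At $\theta=\theta_*$, the second exponent is zero and the first is $(1-\theta_*)s<0$. For $\theta$ slightly smaller than $\theta_*$, the second is positive and the first is still negative. Let $N\to\infty$. ∎

### Part (b)

Take $A=1$. Fix $T<\varepsilon$ so small that the lower bound in (12), which does not depend on $N$, exceeds $\varepsilon^{-1}$. The upper bound is then a constant times $N^{s+1/k}$, which tends to $0$ as $N\to\infty$. ∎

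### Part (c)

Suppose that such a map $\Phi$ exists. Let

$$
E=\{\xi\in G:|\xi|\le1/T\},\qquad \ell(f)=\operatorname{Re}\int_E\hat f(\xi)\,d\xi.
$$

The set $E$ has positive finite measure, and $\ell$ is continuous on both $\mathcal A$ and $H^\sigma$.

Take $A=\kappa N$, with $N$ so large that $A\ge1$, $T\ge1/N$ and $E\subset Q$. For small $h>0$, apply Lemma 1 to the free waves $0$ and $hz$, with $B=h^kT/N$. Since $\ell(z(T))=0$, we obtain, for fixed $N$,

$$
\ell\big(\Phi(h\vec z(0))\big)=-h^k\,\ell\big(I(z^k)(T)\big)+O(h^{2k-1})\qquad(h\downarrow0).
$$

As $2k-1>k$, Taylor's formula gives

$$
k!\,\ell\big(I(z^k)(T)\big)=-\ell\big(D^k\Phi(0)[\vec z(0),\dots,\vec z(0)]\big)\le C\|\vec z(0)\|_{\mathcal H^s}^k,
$$

with $C$ independent of $N$. By (8) and (9), this implies $N^{-1-d}\le C'N^{k(s-d/2)}$ for all large $N$. Hence $s\ge\frac d2-\frac{d+1}k=s_{\rm vis}$, a contradiction. ∎

This completes the proof of Theorem A.

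## 5. Complement: proof of Theorem B

We replace the cube by a row of cubes, and adapt the norm $X$ to it. Let $L\in2\pi\mathbb N$ and $T=1/L$. Let $N=JL$, where $J$ is a large integer.

**The norm.** For a function $g$ on $G$, let $[g]_q(\xi)$ be the $\ell^q(\mathbb Z)$ norm of the sequence $j\mapsto g(\xi+jLe_1)$. Put

$$
p=\frac k{k-1},\qquad F=\Big\{\xi\in G:-\frac L2\le\xi_1<\frac L2\Big\},\qquad \|f\|_Y=\int_F[\hat f]_p\,d\xi .
$$

Then $\|f\|_Y\le\|f\|_{\mathcal A}$. By Young's inequality on $\mathbb Z$, the $\ell^\infty$ norm of a convolution of $k$ sequences is at most the product of their $\ell^p$ norms. Thus

$$
[\hat f_1*\dots*\hat f_k]_\infty(\xi)\le\int_{F^{k-1}}[\hat f_k]_p\Big(\xi-\sum_{j<k}\zeta^j\Big)\prod_{j<k}[\hat f_j]_p(\zeta^j)\,d\zeta^1\cdots d\zeta^{k-1}.
$$

By periodicity, the integral of the right side over $\xi\in F$ equals $\prod_j\|f_j\|_Y$. Also, for $0<t\le T$, (2) gives

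$$
[w(t,\cdot)]_1\le2t\sum_{j\ge0}e^{-tLj/2}\le2t+\frac4L\le6T.
$$

Consequently,

$$
\big\|w(t,\cdot)\,\widehat{f_1\cdots f_k}\big\|_{L^1(G)}\le6T\prod_{j=1}^k\|f_j\|_Y .
$$

Redefine $\|f\|_X^k=6\int_0^T\|f(t)\|_Y^k\,dt$. The first inequality in (3) still holds, and the second holds with an extra factor $6^{1/k}$. The proof of Lemma 1 uses $X$ only through (3). So that lemma holds for the new norm, with a larger $K=K(k)$.

**The wave.** Let $Q$ be as in (7) with $A=1$. Let

$$
Q^*=\bigcup_{|j|<J}(Q+jLe_1),\qquad \chi=\frac{\mathbf 1_{Q^*}}{|Q^*|}.
$$

The union is disjoint, so $|Q^*|=(2J-1)|Q|$. Define $\mu$ from this $\chi$ as in (7), and define $z$ by (5). For large $J$, condition (4) holds and $\hat z=0$ on $Q$. From the definition of $Y$ and from (6),

$$
\|z(t)\|_Y\le e^{-Nt/2}(2J-1)^{-1/k},\qquad \|\vec z(0)\|_{\mathcal H^s}\lesssim N^sJ^{-1/2}.
$$

The orthant argument, with $j$ as one more coordinate, gives $\chi*\chi\ge2^{-d-1}\chi$. Hence $\mu^{*k}\gtrsim\chi\gtrsim1/J$ on $Q$. By Lemma 2, both inequalities in (10) now hold with

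$$
\beta=\frac{6T}{NJ}
$$

and a new constant $c=c(d,k)\in(0,1)$.

**Conclusion.** Choose $y$, $B$ and $R$ as in Section 4. For small $T$, the step from (10) to (11) gives a smooth solution with $\|u(T)\|_{H^\sigma}\gtrsim T^{-\alpha}$, uniformly in $J$. Fix $L$ so large that $T<\varepsilon$ and this lower bound exceeds $\varepsilon^{-1}$. Since $N=JL$,

$$
\|\vec u(0)-(u_0,u_1)\|_{\mathcal H^s}\lesssim(B/\beta)^{1/k}N^sJ^{-1/2}=C(L)\,J^{\,s+\frac2k-\frac12}.
$$

For $s<\frac12-\frac2k$, this tends to $0$ as $J\to\infty$. ∎
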